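\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Dia}{\Diamond}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Sig}{\boldsymbol{\Sigma}^1}
\newcommand{\Pii}{\boldsymbol{\Pi}^1}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\BP}{\mathsf{BP}}
\newcommand{\UF}{\mathsf{UF}}
\newcommand{\ball}{\mathcal{B}}

\title{Closure as projection:\\
the modal logic of the Cantor square is independent of ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
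\maketitle

\begin{abstract}
We study the problem of axiomatizing horizontal and vertical interior on the square of the Cantor space, and more generally on products of two perfect Polish spaces. We show that none of these logics is finitely axiomatizable, and that $\ZFC$ does not determine which formulas they contain. One explicit formula fails on all these products under $\mathsf{V=L}$, and is valid on all of them if every $\Sig_2$ set has the Baire property. This remains true when only Borel valuations are allowed, and it recurs at every higher projective level. The main tool is a modal formula whose possible truth sets are exactly the $\Sig_n$ sets with closed horizontal sections.
\end{abstract}

\section{Introduction and preview}

\paragraph{Modal logics of space} When the modal box is read as topological interior, every space has a logic. By the theorem of McKinsey and Tarski \cite{MT44}, the rationals, the reals and the Cantor space $2^\omega$ all have the same one, namely $\mathsf{S4}$. In one dimension, then, the basic modal language does not notice whether a space is complete.

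\paragraph{Two coordinates} On a product $X\times Y$, we can take interiors along rows and along columns. Van Benthem, Bezhanishvili, ten Cate and Sarenac \cite{BBCS06} introduced the resulting bimodal logics $\Log(X\times Y)$. They proved that $\Log(\mathbb{Q}\times\mathbb{Q})$ is the fusion $\mathsf{S4}\oplus\mathsf{S4}$, and left open what happens over the reals. Kremer \cite{Kre15} showed that the fusion is incomplete for $\mathbb{R}\times\mathbb{R}$. This raises the problem of finding the missing laws of products of complete spaces. Finite axiomatizations have since been found for products with weakly scattered factors \cite{Kud24}, \cite{KK26}. But as far as we know, no axiomatization has appeared for any product of two perfect Polish spaces. Our leading example is the \emph{Cantor square} $2^\omega\times2^\omega$, where completeness can be studied without any interference from connectedness.

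\paragraph{Local versus uniform accuracy} The formula $\Box_2\varphi$ says that, with $x$ fixed, an accurate enough estimate of $y$ guarantees $\varphi$. The accuracy needed may vary with $x$. In a complete space, the Baire category theorem gives one accuracy that works for a nonmeager set of values of $x$. This partial uniformity is the source of all the new laws in this paper. The use of completeness to obtain laws beyond the fusion goes back to \cite{Kre15}.

\paragraph{Closure as projection} To say that $(x,y)$ lies in the horizontal closure of a set is to quantify existentially over points near $x$. We show that this local quantifier is as strong as an ordinary projection. By alternating the two directions, we obtain formulas $\sigma_n$ whose truth sets are $\Sig_n$ under \emph{every} valuation, and which can define every $\Sig_n$ set with closed rows.

\paragraph{A coloring problem} We then write down a formula that describes a two-coloring of a planar set, with few blue points in each column and few red points in each row. No such coloring has the Baire property, but one can be obtained from any nonprincipal ultrafilter on $\omega$. Colorings of this kind descend from Sierpi\'nski's decompositions \cite{Sie51}, whose $\Sig_2$ versions are studied in \cite{TW15}. They can also be seen as orientations of a Borel graph, as in \cite{Tho20}. The category argument against them adapts the proof of the Kuratowski--Ulam theorem.

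\paragraph{Results} We give two negative answers to the axiomatization problem, for all perfect Polish spaces $X,Y$. First, $\Log(X\times Y)$ has no finite axiomatization, nor even one of bounded modal depth (Theorem \ref{NFA}). Second, and this is our main result, \emph{$\ZFC$ does not determine $\Log(X\times Y)$} (Theorem \ref{Main}). Using $\sigma_n$ as the color gives a formula that is valid if all $\Sig_n$ sets have the Baire property, and invalid if there is a $\Sig_n$ nonprincipal ultrafilter. Hence no effective proof system can be proved in $\ZFC$ to be sound and complete for the Cantor square. Set theory is known to affect modal completeness for ordinals and for other nonmetrizable spaces \cite{Bla90}, \cite{BBLM21}. Here it affects a single formula, on a product of compact metric spaces, under $F_\sigma$ valuations.

\paragraph{Plan of this paper} Section 2 sets up the framework and derives a first family of laws. Section 3 constructs the formulas $\sigma_n$, and Section 4 analyzes the coloring formula. Section 5 combines the two into the independence theorem. Section 6 lists open problems and Section 7 concludes. Two geometric constructions are carried out in the Appendix.

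\section{Basic framework: products of Polish spaces}

\subsection{Preliminaries on topology and set theory}\label{Prelim}

We work in $\ZFC$, and refer to \cite{Kec95} for descriptive set theory.

\medskip\noindent\textbf{Polish spaces} All spaces are nonempty. Each Polish space comes with a compatible metric and its open balls $\ball(x,\eps)$, and products carry the maximum metric. A space is \emph{perfect} if it has no isolated points. In a perfect Polish space, each nonempty open set has the cardinality $\mathfrak{c}$ of the continuum and contains a nowhere dense copy of $2^\omega$.

A set is \emph{nowhere meager} in an open set $U$ if it meets each nonempty open subset of $U$ in a nonmeager set. Every nonmeager set is nowhere meager in some nonempty open set. Otherwise the basic open sets in which it is meager would have a dense union, and the set would be meager.

\medskip\noindent\textbf{Projective sets} For $n\geq1$, the class $\Sig_n$ contains the Borel sets and is closed under countable unions, countable intersections, Borel preimages and projections. Also $\Pii_n\subseteq\Sig_{n+1}$. By convention, \emph{$\Pii_0$ will mean $G_\delta$}. Then, for every $n\geq1$, each $\Sig_n$ subset of a Polish space $Y$ is the projection of a $\Pii_{n-1}$ subset of $Y\times2^\omega$.

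\medskip\noindent\textbf{Two hypotheses} We identify $\mathcal{P}(\omega)$ with $2^\omega$, and consider the following statements.
\begin{description}
\item[$\BP_n$:] every $\Sig_n$ subset of a Polish space has the Baire property.
\item[$\UF_n$:] some nonprincipal ultrafilter on $\omega$ is $\Sig_n$.
\end{description}
It is standard that $\UF_n$ holds if $n\geq2$ and the reals have a $\Sig_n$-good wellorder. One runs through the subsets of $\omega$ in this order, accepting a set whenever all finite intersections of accepted sets stay infinite. We will use these known facts:
\begin{description}
\item[(F1)] $\BP_1$ is a theorem of $\ZFC$ \cite{Kec95}.
\item[(F2)] $\mathsf{V=L}$ gives a $\Sig_2$-good wellorder of the reals \cite{Jec03}, and hence $\UF_2$.
\item[(F3)] $\MA+\neg\CH$ implies $\BP_2$ \cite{MS70}, and it can be forced over any model of $\ZFC$ \cite{Jec03}.
\item[(F4)] If $\ZFC$ is consistent, then so is $\ZFC+\forall n\,\BP_n$ \cite{She84}.
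\item[(F5)] For $k\geq1$, the canonical inner model $M_k$ with $k$ Woodin cardinals satisfies $\Pii_k$-determinacy, and hence $\BP_{k+1}$. It has a $\Sig_{k+2}$-good wellorder of its reals, and hence satisfies $\UF_{k+2}$. See \cite{MSt89}, \cite{Ste95}, and the summary in \cite[Fact 7.1]{Got22}.
\end{description}

\subsection{Syntax and semantics}

The \emph{rows} of $X\times Y$ are the sets $X\times\{y\}$, and its \emph{columns} are the sets $\{x\}\times Y$. For $E\subseteq X\times Y$, put $E^y:=\{x:(x,y)\in E\}$ and $E_x:=\{y:(x,y)\in E\}$. We say that $E$ \emph{has closed rows} if every $E^y$ is closed. The horizontal and vertical interiors are
$$\Int_1E:=\{(x,y):x\in\Int(E^y)\},\qquad \Int_2E:=\{(x,y):y\in\Int(E_x)\},$$
and $\Cl_1,\Cl_2$ are their duals. Topological terms without an index refer to the product topology. The projections onto $X$ and $Y$ are $\pi_1$ and $\pi_2$.

\begin{defi}[\textbf{The logic of a product}]
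Formulas are given by
$$\varphi::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\Box_1\varphi\mid\Box_2\varphi,$$
with $\Dia_i:=\neg\Box_i\neg$. A valuation assigns a set $\|p\|\subseteq X\times Y$ to each variable $p$. It extends to formulas by the Boolean clauses and $\|\Box_i\varphi\|:=\Int_i\|\varphi\|$. A formula is \emph{valid} if its truth set is $X\times Y$ under every valuation, and $\Log(X\times Y)$ is the set of valid formulas.
\end{defi}

Truth is \emph{local}: restricting a valuation to an open rectangle restricts all truth sets to that rectangle. A \emph{horizontal segment} is a set $U\times\{y\}$ with $U$ nonempty and open, and \emph{vertical segments} are defined symmetrically. A \emph{segment valuation} assigns to each variable a countable union of segments. All its values are $F_\sigma$ sets.

\subsection{From local to uniform accuracy}

\begin{lem}[Uniformity Lemma]\label{Unif}
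Let $X,Y$ be Polish, let $U\subseteq X$ be nonempty and open, and suppose that $U\times\{y\}\subseteq\Int_2E$. Then there are a nonempty open $U'\subseteq U$, a set $X'\subseteq U'$ that is nowhere meager in $U'$, and an open $W\ni y$, such that $X'\times W\subseteq E$.
\end{lem}

\begin{proof}
Let $(W_k)_k$ be a countable open base at $y$. The sets $X_k:=\{x\in U:\{x\}\times W_k\subseteq E\}$ cover $U$. So some $X_k$ is nonmeager, and hence nowhere meager in some nonempty open $U'\subseteq U$. Take $X':=X_k\cap U'$ and $W:=W_k$.
\end{proof}

\begin{prop}
For each $k$, the following formula is valid on all products of two Polish spaces:
$$\beta_k\,:=\,\Box_1\Box_2p\to\Dia_1(\Box_2\Box_1)^k\Dia_1p.$$
\end{prop}

\begin{proof}
Suppose that $(x,y)$ satisfies $\Box_1\Box_2p$. Lemma \ref{Unif} applies to $E=\|p\|$ and any small enough open $U\ni x$. Since $X'$ is dense in $U'$, the formula $\Dia_1p$ holds throughout $U'\times W$. By locality, so does $(\Box_2\Box_1)^k\Dia_1p$. In particular, it holds somewhere in $U\times\{y\}$.
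\end{proof}

These laws already rule out a finite axiomatization.

\begin{thm}\label{NFA}
Let $X,Y$ be perfect Polish spaces, and let $\Lambda\subseteq\Log(X\times Y)$ be a normal bimodal logic containing every $\beta_k$. Then $\Lambda$ is not generated, as a normal logic, by any set of formulas of bounded modal depth. In particular, $\Log(X\times Y)$ is not finitely axiomatizable.
\end{thm}

The proof is in Appendix \ref{AppNFA}.

\section{Modal definitions of projective sets}

\subsection{Striped sets}

Call a subset of $X\times Y$ \emph{striped} if it is a countable union of rectangles $F\times W$, with $F$ closed and $W$ open. Striped subsets of Polish products are $F_\sigma$. Put
$$\kappa(p,q)\,:=\,\neg(\Dia_2\Box_1p\wedge\Dia_2\Box_1q).$$

\begin{prop}\label{Striped}
Let $X,Y$ be Polish.
\begin{enumerate}
\item Under every valuation, $\|\neg\Dia_2\Box_1p\|$ and $\|\kappa(p,q)\|$ are striped. In particular, $\|\Dia_2\Box_1p\|$ is $G_\delta$.
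\item If $Y$ is perfect, then every striped set equals $\|\kappa(p,q)\|$ under some segment valuation.
\end{enumerate}
\end{prop}

\begin{proof}
For part 1, let $P:=\|\Box_1p\|$. Each set $\pi_1(P\cap(X\times W))=\bigcup_{y\in W}P^y$ is open. With $W$ ranging over a countable base of $Y$, the complement of $\Cl_2P$ is
$$\bigcup_W\bigl(X\setminus\pi_1(P\cap(X\times W))\bigr)\times W.$$
This set is striped, and so is a union of two such sets.

For part 2, let $E=\bigcup_kF_k\times W_k$ be striped. Fix disjoint dense sets $D,D'\subseteq Y$. For each $j$, let $N_j$ be a maximal subset of $D$ whose distinct points are at distance at least $2^{-j}$. Then $N_j$ is closed in $Y$, and every point of $Y$ is at distance less than $2^{1-j}$ from some point of $N_j$. For $w\in N_j$, define an open set
$$O_{j,w}:=X\setminus\bigcup\{F_k:k\leq j\mbox{ and }\ball(w,2^{1-j})\subseteq W_k\}.$$
Let $P$ be the union of the countably many sets $O_{j,w}\times\{w\}$.

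Suppose that $(x,y)\notin E$. Choose $w_j\in N_j$ with $y\in\ball(w_j,2^{1-j})$. Any $W_k$ that includes this ball contains $y$, so that $x\notin F_k$. Thus $(x,w_j)\in P$ for all $j$, and $(x,y)\in\Cl_2P$.

Suppose next that $(x,y)\in F_k\times W_k$ and $y\notin D$. Choose $\eps>0$ with $\ball(y,2\eps)\subseteq W_k$. If $j\geq k$ and $2^{1-j}\leq\eps$, then $x\notin O_{j,w}$ for all $w\in N_j\cap\ball(y,\eps)$. The finitely many other sets $N_j$ are closed and do not contain $y$. Hence $(x,y)\notin\Cl_2P$.

Define $P'$ in the same way from $D'$. Every $y$ lies outside $D$ or outside $D'$. So $\Cl_2P\cap\Cl_2P'$ is exactly the complement of $E$, and we can put $\|p\|:=P$ and $\|q\|:=P'$.
\end{proof}

\subsection{Climbing the hierarchy}

\begin{defi}[\textbf{The formulas $\sigma_n$}]
Write $\varphi'$ for a copy of $\varphi$ in fresh variables, and $\varphi^T$ for the result of interchanging $\Box_1$ and $\Box_2$ in $\varphi$. Let $\delta:=\kappa(p_1,p_2)\wedge\neg\kappa(p_3,p_4)$, and put
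$$\tau_1:=\delta,\qquad\sigma_n:=\Dia_1\tau_n\wedge\Dia_1\tau_n',\qquad\tau_{n+1}:=\delta'\wedge\neg\sigma_n^T.$$
In each of these conjunctions, the two conjuncts have no variable in common.
\end{defi}

By Proposition \ref{Striped}, on a product of perfect Polish spaces $\delta$ defines exactly the differences of two striped sets. To go further, we store the witnesses for an existential quantifier in separate columns.

\begin{lem}\label{Coding}
For each Polish space $Y$ there is a closed set $\Gamma\subseteq2^\omega\times Y$, with at most one point in each column, that has the following property. For $n\geq1$, every $\Sig_n$ set $A\subseteq Y$ equals $\pi_2(\Gamma\cap(C\times Y))$ for some $\Pii_{n-1}$ set $C\subseteq2^\omega$.
\end{lem}

\begin{proof}
Regard $Y$ as a $G_\delta$ subset of the Hilbert cube, and let $f$ map $2^\omega$ continuously onto the cube. Identifying $2^\omega$ with $2^\omega\times2^\omega$, put
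$$\Gamma:=\{((a,b),y):y\in Y\mbox{ and }f(a)=y\}.$$
If $A$ is the projection of a $\Pii_{n-1}$ set $A^*\subseteq Y\times2^\omega$, take $C:=\{(a,b):(f(a),b)\in A^*\}$. This is a continuous preimage of $A^*$ inside the $G_\delta$ set $f^{-1}(Y)\times2^\omega$, so it is $\Pii_{n-1}$.
\end{proof}

\begin{thm}[Definability Theorem]\label{Def}
Let $X,Y$ be Polish and $n\geq1$.
\begin{enumerate}
\item Under every valuation, $\|\sigma_n\|$ is a $\Sig_n$ set with closed rows.
\item If $X,Y$ are perfect, then every $\Sig_n$ set with closed rows equals $\|\sigma_n\|$ under some segment valuation.
\end{enumerate}
\end{thm}

\begin{proof}
Both parts go by induction on $n$, for all pairs of spaces at once.

For part 1, note that $(x,y)\in\Cl_1E$ iff $y\in\pi_2(E\cap(U\times Y))$ for every basic open $U\ni x$. So $\Cl_1$ preserves $\Sig_n$. The set $\|\tau_1\|$ is Borel, and for $n>1$ the set $\|\tau_n\|$ is $\Pii_{n-1}$ by the induction hypothesis. Thus $\|\sigma_n\|$ is an intersection of two $\Sig_n$ sets with closed rows.

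For part 2, let $E$ be a $\Sig_n$ set with closed rows. For each $j$, take a countable, locally finite cover $\mathcal{C}_j$ of $X$ by nonempty open sets of diameter at most $2^{-j}$. List the disjoint union of these covers as $(U_k)_k$. Choose nowhere dense Cantor sets $K_k,K_k'\subseteq U_k$, all pairwise disjoint. This can be done recursively, since at each stage the sets already chosen have a closed nowhere dense union. Put $K:=\bigcup_kK_k$ and $K':=\bigcup_kK_k'$.

Apply Lemma \ref{Coding} with $K_k$ in place of $2^\omega$. We get a closed set $\Gamma_k\subseteq K_k\times Y$ with at most one point in each column, and a $\Pii_{n-1}$ set $C_k\subseteq K_k$, such that
$$\pi_2(\Gamma_k\cap(C_k\times Y))=\pi_2(E\cap(U_k\times Y)).$$
Put $\Gamma:=\bigcup_k\Gamma_k$ and $M:=\bigcup_k\bigl(\Gamma_k\cap(C_k\times Y)\bigr)$. Then $M^y\subseteq K$ for all $y$, and
\begin{equation}\label{Meets}
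M^y\mbox{ meets }K_k\quad\mbox{iff}\quad E^y\mbox{ meets }U_k.
\end{equation}

\emph{Step 1: $M=\|\tau_n\|$ under some segment valuation.} The set $K\times Y$ is striped. So is each $(K_k\times Y)\setminus\Gamma_k$, since it is open in $K_k\times Y$ and $K_k$ has a countable base of compact sets. As the $K_k$ are disjoint, $\Gamma$ is a difference of two striped sets.

If $n=1$, then the sets $(K_k\setminus C_k)\times Y$ are also striped. So $M$ is itself a difference of two striped sets, and $\delta$ defines it. If $n>1$, then $\Gamma\setminus M$ is $\Sig_{n-1}$ and has at most one point in each column. By the induction hypothesis for $Y\times X$, it is defined by $\sigma_{n-1}^T$. Let $\delta'$ define $\Gamma$. Then $\tau_n$ defines $M$.

\emph{Step 2: $E\subseteq\Cl_1M\subseteq E\cup(K\times Y)$.} The first inclusion follows from (\ref{Meets}), because the $U_k$ form a base. For the second, let $x\notin E^y\cup K$. Since $E^y$ is closed, it misses some ball $\ball(x,2\eps)$. If $K_k$ meets both $M^y$ and $\ball(x,\eps)$, then by (\ref{Meets}) the diameter of $U_k$ exceeds $\eps$. So all such $U_k$ come from finitely many covers $\mathcal{C}_j$, and the corresponding $K_k$ form a locally finite family. Their union is closed, includes $M^y\cap\ball(x,\eps)$, and does not contain $x$. Hence $(x,y)\notin\Cl_1M$.

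Finally, repeat the construction with the sets $K_k'$, obtaining a set $M'$ defined by $\tau_n'$. Since $K\cap K'=\emptyset$, Step 2 gives $\|\sigma_n\|=\Cl_1M\cap\Cl_1M'=E$.
\end{proof}

\section{A law that depends on the Baire property}

\begin{defi}[\textbf{The coloring formula}]
For variables $h,v,r$, put
\begin{align*}
z&:=\Dia_2\Box_1h\wedge\Dia_1\Box_2v,\\
\psi(r)&:=\bigl(\Box_1h\to(\Dia_1\Dia_2\Box_2v\wedge\Box_2(z\to r))\bigr)\wedge\bigl(\Box_2v\to(\Dia_2\Dia_1\Box_1h\wedge\Box_1(z\to\neg r))\bigr),\\
\Phi(r)&:=\Box_1\Box_2\Box_1\psi(r)\to\neg\Box_1h.
\end{align*}
\end{defi}

\noindent\textbf{What the formula means} Given a valuation, write
$$H:=\|\Box_1h\|,\qquad V:=\|\Box_2v\|,\qquad Z:=\|z\|=\Cl_2H\cap\Cl_1V.$$
So $H$ is a union of horizontal segments and $V$ is a union of vertical ones. The variable $r$ divides $Z$ into a \emph{red} part $R:=Z\cap\|r\|$ and a \emph{blue} part $B:=Z\setminus R$. The formula $\psi(r)$ holds everywhere iff
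\begin{equation}\label{Meaning}
H\subseteq(\Cl_1\Cl_2V)\setminus\Cl_2B\qquad\mbox{and}\qquad V\subseteq(\Cl_2\Cl_1H)\setminus\Cl_1R.
\end{equation}
Our language has no universal modality, so $\Phi(r)$ can only refer to these conditions up to a finite depth. The Uniformity Lemma shows that three boxes are enough.

\subsection{Regular colorings}

\begin{prop}\label{Valid}
Let $X,Y$ be Polish. Take any valuation such that $\|r\|\cap F$ has the Baire property in $F$, for every nonempty $G_\delta$ set $F\subseteq X\times Y$. Then $\Phi(r)$ is true everywhere.
\end{prop}

\begin{proof}
Suppose that $\Phi(r)$ fails at $(x_0,y_0)$, and let $P:=\|\psi(r)\|$.

\emph{Step 1: finding whole rows and columns inside $P$.} There is an open $U_0\ni x_0$ with
$$U_0\times\{y_0\}\subseteq H\cap\Int_2\Int_1P.$$
Lemma \ref{Unif} gives a nonempty open $U_1\subseteq U_0$, a set $X'$ nowhere meager in $U_1$, and an open $W_1\ni y_0$, with $X'\times W_1\subseteq P$. The points of $U_1\times\{y_0\}$ lie in $H\cap P$, and hence in $\Cl_1\Cl_2V$. So we can choose $x_1\in U_1$ with $(x_1,y_0)\in\Cl_2V$. This point also lies in $\Int_2\Int_1P$. As $V$ is a union of vertical segments, there is a nonempty open $W_2\subseteq W_1$ with
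$$\{x_1\}\times W_2\subseteq V\cap\Int_1P.$$
Now apply Lemma \ref{Unif} with the coordinates interchanged. We get a nonempty open $W_3\subseteq W_2$, a set $Y'$ nowhere meager in $W_3$, and an open $U_2$ with $x_1\in U_2\subseteq U_1$ and $U_2\times Y'\subseteq P$.

Restrict the model to $U_2\times W_3$, and rename these two spaces $X$ and $Y$. By locality, we now have $V\neq\emptyset$, and nowhere meager sets $X'\subseteq X$ and $Y'\subseteq Y$ with
\begin{equation}\label{Grid}
(X'\times Y)\cup(X\times Y')\subseteq P.
\end{equation}

\emph{Step 2: finding a comeager color.} The set $H\cap(X'\times Y)$ is dense in $H$, and by (\ref{Grid}) it is included in $\Cl_1\Cl_2V\subseteq\Cl\,V$. So $H\subseteq\Cl\,V$, and symmetrically $V\subseteq\Cl\,H$. Thus $H$ and $V$ have the same nonempty closure $F$.

By Proposition \ref{Striped}, both $\Cl_2H$ and $\Cl_1V$ are $G_\delta$ sets. Both are dense in $F$, so $Z$ is comeager in $F$. Since $\|r\|\cap F$ has the Baire property, one of $R,B$ is comeager in some nonempty open subset of $F$. The situation is now symmetric in the two coordinates, so we may assume that it is $B$. After restricting to a smaller open rectangle, which preserves (\ref{Grid}), we may assume that $B$ is comeager in $F=\Cl\,H\neq\emptyset$. Fix dense open subsets $D_k$ of $F$ with $\bigcap_kD_k\subseteq B$.

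\emph{Step 3: finding a column with too many blue points.} For each $k$, and each $W$ in a countable base of $Y$, put
$$O_W:=\pi_1(H\cap(X\times W)),\qquad O_{W,k}:=\pi_1(H\cap D_k\cap(X\times W)).$$
Both sets are open, since $H$ and $H\cap D_k$ are unions of horizontal segments. Moreover, $O_{W,k}$ is dense in $O_W$. Indeed, if an open set $U$ meets $O_W$, then $U\times W$ meets $F$. So $(U\times W)\cap D_k$ is a nonempty open subset of $F$, and it meets $H$.

Hence all the sets $O_W\setminus O_{W,k}$ are nowhere dense. Since $X'$ is nowhere meager and $\pi_1(H)$ is nonempty and open, some $x\in X'\cap\pi_1(H)$ avoids them all. Let $Q:=\Cl(H_x)$, so that $\{x\}\times Q\subseteq F$. If a basic open set $W$ meets $Q$, then $x\in O_W$, and so $x\in O_{W,k}$ for every $k$. Thus each $(D_k)_x\cap Q$ is open and dense in $Q$. By the Baire category theorem for $Q$, the set $B_x\cap Q$ is dense in $Q$.

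Take any $y\in H_x$. Then $(x,y)\in H\cap\Cl_2B$, so $\psi(r)$ fails at $(x,y)$. This contradicts (\ref{Grid}).
\end{proof}

\subsection{Colorings from ultrafilters}

To refute $\Phi(r)$, we need segments that accumulate to each other while $Z$ stays sparse.

\begin{lem}[Tree of segments]\label{Tree}
Let $X,Y$ be perfect Polish spaces. There are a nonempty countable union $H$ of horizontal segments, a countable union $V$ of vertical segments, and a Borel map $A$ from the $G_\delta$ set $Z:=\Cl_2H\cap\Cl_1V$ to $\mathcal{P}(\omega)$, such that:
\begin{enumerate}
\item $H\subseteq\Cl_1\Cl_2V$ and $V\subseteq\Cl_2\Cl_1H$;
\item $Z$ is disjoint from $H\cup V$;
\item if distinct points $a,b\in Z$ lie in the same column, then $A(a)\cap A(b)$ is finite;
\item if distinct points $a,b\in Z$ lie in the same row, then $A(a)\cup A(b)$ is cofinite.
\end{enumerate}
\end{lem}

The proof is in Appendix \ref{AppTree}. Informally, at each stage of the construction a point of $Z$ is close to a vertical segment or to a horizontal one, and $A$ records the stages of the first kind. An ultrafilter then chooses between the two kinds.

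\begin{prop}\label{Refute}
Let $H,V,Z,A$ be as in Lemma \ref{Tree}, and let $\mathcal{U}$ be a nonprincipal ultrafilter on $\omega$. Then the set
$$R_{\mathcal{U}}:=\{a\in Z:\omega\setminus A(a)\in\mathcal{U}\}$$
has at most one point in each row. If $\|h\|=H$, $\|v\|=V$ and $\|r\|=R_{\mathcal{U}}$, then $\Phi(r)$ fails at every point of $H$.
\end{prop}

\begin{proof}
Any two members of $\mathcal{U}$ have infinite intersection. So each row has at most one red point, by item 4. Blue points $a$ satisfy $A(a)\in\mathcal{U}$, so each column has at most one blue point, by item 3. Hence $\Cl_1R=R$ and $\Cl_2B=B$. Items 1 and 2 now give (\ref{Meaning}). So $\psi(r)$ holds everywhere, while $\Box_1h$ holds on $H$.
\end{proof}

\begin{cor}
On every product of two perfect Polish spaces, $\Phi(r)$ is true everywhere under all Borel valuations, but it is not valid.
\end{cor}

\section{Independence}

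\subsection{The main theorem}

We now let the formulas of Section 3 supply the color. Taking the variables of $\sigma_n$ to be distinct from $h$ and $v$, put
$$\varphi_n\,:=\,\Phi(\sigma_n).$$

\begin{thm}\label{Main}
Let $n\geq1$.
\begin{enumerate}
\item If $\BP_n$ holds, then $\varphi_n$ is valid on every product of two Polish spaces.
\item If $\UF_n$ holds, then $\varphi_n$ is refuted by a segment valuation on every product of two perfect Polish spaces.
\end{enumerate}
In particular, if $\ZFC$ is consistent, then the statement $\varphi_2\in\Log(2^\omega\times2^\omega)$ is independent of $\ZFC$.
\end{thm}

\begin{proof}
For part 1, take any valuation. By Theorem \ref{Def}(1), the set $\|\sigma_n\|$ is $\Sig_n$. Nonempty $G_\delta$ subspaces of $X\times Y$ are Polish, so by $\BP_n$ its trace on each of them has the Baire property. Apply Proposition \ref{Valid} with $\|r\|:=\|\sigma_n\|$.

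For part 2, let $\mathcal{U}$ be a $\Sig_n$ nonprincipal ultrafilter. The set $R_{\mathcal{U}}$ is a Borel preimage of $\mathcal{U}$, so it is $\Sig_n$. It has at most one point in each row, so its rows are closed. By Theorem \ref{Def}(2), some segment valuation gives $\|\sigma_n\|=R_{\mathcal{U}}$. Put $\|h\|:=H$ and $\|v\|:=V$, and apply Proposition \ref{Refute}.

The last assertion follows by (F2) and (F3).
\end{proof}

\begin{cor}\label{NoSystem}
If $\ZFC$ is consistent, then there is no algorithm of which $\ZFC$ proves that it enumerates $\Log(2^\omega\times2^\omega)$. So no effective proof system is provably sound and complete for the Cantor square.
\end{cor}

\begin{proof}
Otherwise $\ZFC$ would prove the validity of $\varphi_2$ equivalent to an arithmetical sentence. Forcing does not change the truth of arithmetical sentences. But forcing $\MA+\neg\CH$ over a model of $\mathsf{V=L}$ changes $\varphi_2$ from invalid to valid.
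\end{proof}

The other levels are read off from (F1)--(F5) in the same way.

\begin{cor}\label{Levels}
On the Cantor square:
\begin{enumerate}
\item $\varphi_1$ is valid;
\item under $\mathsf{V=L}$, no $\varphi_n$ with $n\geq2$ is valid;
\item it is consistent, relative to $\ZFC$, that every $\varphi_n$ is valid;
\item in $M_k$, the formula $\varphi_n$ is valid iff $n\leq k+1$.
\end{enumerate}
Thus, if all the $M_k$ exist, the Cantor square has infinitely many different logics in inner models of $\ZFC$.
\end{cor}

\begin{rem}[Robustness]
Part 1 of Theorem \ref{Main} covers all Polish factors and all valuations, while part 2 covers all perfect Polish factors and needs only $F_\sigma$ valuations. So the independence of $\varphi_2$ and Corollaries \ref{NoSystem} and \ref{Levels} also hold for $\omega^\omega\times\omega^\omega$, for $\mathbb{R}\times\mathbb{R}$, and for the class of all products of two Polish spaces. They continue to hold if validity is defined using only Borel valuations.
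\end{rem}

\subsection{A side issue: three factors}

Projective determinacy implies every $\BP_n$, so it settles all the formulas $\varphi_n$. With three factors, and one interior operator for each coordinate, there is a further source of independence. Put
$$\chi\,:=\,\Dia_3\Dia_2\Dia_1\bigwedge_{i=1}^3(\Dia_i\Box_ip_i\to\Box_ip_i).$$
Recall that $\mathrm{non}(\mathcal{M})$ is the least size of a nonmeager set, and $\mathrm{cov}(\mathcal{M})$ is the least number of meager sets that cover the space. Both cardinals are the same for all perfect Polish spaces. The next argument is related to the partition principles for dense grids in \cite{LZ}.

\begin{prop}
On a product $X_1\times X_2\times X_3$ of perfect Polish spaces, $\chi$ is invalid if $\CH$ holds, and valid if $\mathrm{non}(\mathcal{M})<\mathrm{cov}(\mathcal{M})$.
\end{prop}

\begin{proof}
Under $\CH$, Sierpi\'nski's theorem \cite{Sie51} covers the product by sets $E_1,E_2,E_3$, where $E_i$ meets each line in direction $i$ in a finite set. Let $\|p_i\|$ be the complement of $E_i$. Then the $i$-th conjunct fails throughout $E_i$, so $\chi$ is false everywhere.

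For the second claim, take any valuation, and let $E_i$ be the set where the $i$-th conjunct fails. On each line in direction $i$, it is the boundary of an open set, and hence nowhere dense. Choose a countable dense $D_1\subseteq X_1$, and a nowhere meager $D_2\subseteq X_2$ of size $\mathrm{non}(\mathcal{M})$. Since $|D_1\times D_2|<\mathrm{cov}(\mathcal{M})$, there is a dense set of $x_3$ for which $D_1\times D_2\times\{x_3\}$ misses $E_3$. For each such $x_3$, there is a dense set of $x_2\in D_2$ for which $D_1\times\{x_2\}\times\{x_3\}$ misses $E_2$. For each such pair, there is a dense set of $x_1\in D_1$ with $(x_1,x_2,x_3)\notin E_1$. So $\chi$ is true everywhere.
\end{proof}

Each of the two hypotheses can be obtained by small forcing, the second by adding $\aleph_2$ Cohen reals. So the usual large cardinal axioms do not settle $\chi$ \cite{Jec03}.

\section{Directions for future work}

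\paragraph{Decidability} Corollary \ref{NoSystem} excludes any decision procedure that is provably correct in $\ZFC$. It does not show that the logic is undecidable, since different algorithms might work in different models.

\medskip\noindent\textbf{Open problem} \, \emph{Is $\Log(2^\omega\times2^\omega)$ decidable under a suitable large cardinal hypothesis? Or can it still be changed by forcing, as happens with three factors?}

\paragraph{Exact strength} The validity of $\varphi_n$ follows from $\BP_n$ and implies $\neg\UF_n$. We have not proved either converse.

\medskip\noindent\textbf{Open problem} \, \emph{Is there a formula whose validity on the Cantor square is equivalent to $\BP_2$?}

\section{Conclusion}

On the rational plane, horizontal and vertical interior obey only the laws of $\mathsf{S4}\oplus\mathsf{S4}$. On products of perfect Polish spaces, the same two operators reach every level of the projective hierarchy, and they can describe a failure of the Baire property at each level from the second on. The resulting logics have no finite axiomatization, and their theorems vary between models of $\ZFC$. Neither connectedness nor non-Borel valuations are needed for the independence.

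\appendix

\section{Appendix: Proofs of Lemma \ref{Tree} and Theorem \ref{NFA}}

Throughout the Appendix, $X$ and $Y$ are perfect Polish spaces.

\subsection{The tree of segments}\label{AppTree}

\noindent\textbf{The idea of the proof} We attach short vertical segments densely along each horizontal one, and conversely. A similar alternating tree underlies the completeness proof for $\mathbb{Q}\times\mathbb{Q}$ in \cite{BBCS06}. Here we must also control the limit points of the tree, which we do by making the segments shrink fast.

\medskip\noindent\textbf{The construction} We choose segments $S_0,S_1,\ldots$ and positive numbers $\eps_0,\eps_1,\ldots$. Let $S_0$ be any horizontal segment, and let $\eps_0:=1$. At each stage $m>0$ we treat a pair $(i,O)$, where $i<m$ and $O$ is a member of a fixed countable base of $X\times Y$ that meets $S_i$. By the usual bookkeeping, every such pair is treated at some stage.

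Suppose that $S_i$ is horizontal. Since $S_i\cap O$ is infinite, it contains a point $(x,y)$ whose column includes no earlier vertical segment. Choose an open $J\ni y$ of diameter at most $\eps_{m-1}/2$, so small that
$$S_m:=\{x\}\times(J\setminus\{y\})$$
misses the rows of all earlier horizontal segments. We call $(x,y)$ the \emph{base point} of $S_m$. It lies in $S_i\cap\Cl_2S_m$. If $S_i$ is vertical, we choose a horizontal $S_m$ symmetrically.

Finally, choose $\eps_m\leq\eps_{m-1}/2$ so small that the columns of distinct vertical segments among $S_0,\ldots,S_m$ are more than $2\eps_m$ apart, and likewise for the rows of distinct horizontal ones.

Let $H$ be the union of the horizontal segments $S_m$, and $V$ the union of the vertical ones. The set $Z=\Cl_2H\cap\Cl_1V$ is $G_\delta$ by Proposition \ref{Striped}. For $a\in Z$, put
$$A(a):=\{n:\mathrm{dist}(a,S_j)\leq\eps_n\mbox{ for some vertical }S_j\mbox{ with }j\leq n\}.$$
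Each set $\{a:n\in A(a)\}$ is closed in $Z$, so $A$ is Borel. Item 1 of Lemma \ref{Tree} holds because the base points are dense in each segment. Item 2 follows from our first claim.

\begin{quote}
\textbf{Claim 1}. No point of $Z$ lies in the row of a horizontal $S_i$, or in the column of a vertical $S_i$.
\end{quote}

\begin{proof}
Each segment misses all earlier segments of the other kind, so $H\cap V=\emptyset$. Since $V$ is a union of vertical segments, it follows that $V\cap\Cl_2H=\emptyset$. Now let $S_i$ be horizontal. Only earlier vertical segments can meet its row, so this row contains finitely many points of $V$. Hence every point of $\Cl_1V$ in this row lies in $V$, and so outside $\Cl_2H$. The other case is symmetric.
\end{proof}

\begin{quote}
\textbf{Claim 2}. For all $a\in Z$ and all $n$, we have $\mathrm{dist}(a,S_0\cup\dots\cup S_n)\leq\eps_n$.
\end{quote}

\begin{proof}
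Each point of $S_m$ is within $\eps_{m-1}/2$ of the base point of $S_m$, which lies on an earlier segment. By induction on $m>n$, its distance from $S_0\cup\dots\cup S_n$ is at most $\frac12(\eps_n+\dots+\eps_{m-1})\leq\eps_n$. This bound passes to the closure of $H\cup V$, which includes $Z$.
\end{proof}

\begin{quote}
\textbf{Claim 3}. Items 3 and 4 of Lemma \ref{Tree} hold.
\end{quote}

\begin{proof}
Let $a,b\in Z$ lie in the same column, and suppose that $I:=A(a)\cap A(b)$ is infinite. For $n\in I$, each of $a,b$ is at distance at most $\eps_n$ from a vertical segment of index at most $n$. The columns of these two segments are at most $2\eps_n$ apart. By the choice of $\eps_n$, they are the same segment $S_{j(n)}$.

If $j(n)=j$ for infinitely many $n\in I$, then $a$ lies in the column of $S_j$, contrary to Claim 1. So $j(n)\to\infty$ along $I$, and
$$d(a,b)\leq2\eps_n+\mathrm{diam}\,S_{j(n)}\longrightarrow0.$$
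Thus $a=b$, which proves item 3.

For item 4, let $a,b\in Z$ lie in the same row, and suppose that $I:=\omega\setminus(A(a)\cup A(b))$ is infinite. By Claim 2, for $n\in I$ each of $a,b$ is at distance at most $\eps_n$ from a \emph{horizontal} segment of index at most $n$. The same argument, with rows in place of columns, gives $a=b$.
\end{proof}

This proves Lemma \ref{Tree}.

\subsection{No axiomatization of bounded depth}\label{AppNFA}

\noindent\textbf{The idea of the proof} Fix an odd number $N\geq1$. We build a finite Kripke frame $\mathfrak{F}$ that refutes $\beta_{N+1}$, but validates all formulas in $\Log(X\times Y)$ of modal depth at most $N$. For the latter, we map $X\times Y$ onto an infinite frame $\mathfrak{G}$ that imitates $\mathfrak{F}$ for $N$ steps.

\medskip\noindent\textbf{The two frames} The worlds of $\mathfrak{G}$ are a world $g$, an infinite chain $t_0,t_1,\ldots$, and a finite chain $u_1,\ldots,u_{N+1}$. Put $e:=u_{N+1}$, and write $w^+$ for the world that follows $w$ in its chain. The two relations are given by the following table, and both are preorders.
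$$\begin{array}{l|l|l}
w&R_1(w)&R_2(w)\\\hline
g&\{g,t_0\}&\{g\}\\
\mbox{of odd index}&\{w,w^+,g,t_0\}&\{w,g\}\\
\mbox{of even index, }w\neq e&\{w,g,t_0\}&\{w,w^+,g\}\\
e&\{e\}&\{e,g\}
\end{array}$$
The frame $\mathfrak{F}$ has the worlds $g,t_0,u_1,\ldots,u_{N+1}$. Its relations are given by the same table, but now with $t_0^+:=u_1$.

\begin{quote}
\textbf{Claim 1}. $\mathfrak{F}$ refutes $\beta_{N+1}$.
\end{quote}

\begin{proof}
Make $p$ false only at $e$. Then $\Box_1\Box_2p$ holds at $g$, and $\Dia_1p$ fails at $e$. Consider the path
$$g\;R_2\;g\;R_1\;t_0\;R_2\;u_1\;R_1\;u_2\;\cdots\;R_2\;u_N\;R_1\;e.$$
It has at most $N+1$ pairs of steps, and both relations are reflexive. So $(\Box_2\Box_1)^{N+1}\Dia_1p$ fails at both members of $R_1(g)=\{g,t_0\}$.
\end{proof}

\begin{quote}
\textbf{Claim 2}. Every formula of modal depth at most $N$ that is valid on $\mathfrak{G}$ is valid on $\mathfrak{F}$.
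\end{quote}

\begin{proof}
Define a partial map $f$ from $\mathfrak{G}$ onto $\mathfrak{F}$, together with a depth bound $b$. For worlds $w$ of $\mathfrak{F}$, put $f(w):=w$ and $b(w):=N$. For $1\leq k\leq N$, put $f(t_k):=u_k$ and $b(t_k):=N-k$. If $b(w)\geq1$, then $f$ is defined on $R_i(w)$ and maps it onto $R_i(f(w))$, and $b(w')\geq b(w)-1$ for all $w'\in R_i(w)$.

Pull back any valuation on $\mathfrak{F}$ along $f$. By induction on formulas, $w$ and $f(w)$ agree on all formulas of depth at most $b(w)$. The claim follows, since every world of $\mathfrak{F}$ has bound $N$.
\end{proof}

\noindent\textbf{Labeling the product} An \emph{$i$-neighborhood} of a point is a segment containing it, horizontal if $i=1$ and vertical if $i=2$. We will construct a surjection $\lambda:X\times Y\to\mathfrak{G}$ such that, for every point $a$ and $i=1,2$,
\begin{equation}\label{Interior}
\lambda(O)=R_i(\lambda(a))\quad\mbox{for all small enough $i$-neighborhoods $O$ of $a$.}
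\end{equation}
By the usual induction, pulling back a valuation along such a map preserves the truth of all formulas. So $\mathfrak{G}$ will validate $\Log(X\times Y)$. We place the labels $u_k$ first.

\begin{quote}
\textbf{Claim 3}. Let $1\leq k\leq N$, and let $a$ be a point of an open rectangle $Q$. There are a closed set $T\subseteq X\times Y$ with $a\in T\subseteq Q$, and a labeling $\lambda:T\to\{u_k,\ldots,u_{N+1}\}$, such that:
\begin{enumerate}
\item $\lambda(a)=u_k$, and $a$ is the only point of $T$ in its column if $k$ is odd, and in its row if $k$ is even;
\item for $c\in T$ and $i=1,2$, all small enough $i$-neighborhoods $O$ of $c$ satisfy $\lambda(O\cap T)=R_i(\lambda(c))\setminus\{g,t_0\}$;
\item $\Int_1T=\lambda^{-1}(e)$ and $\Int_2T=\emptyset$.
\end{enumerate}
\end{quote}

\begin{proof}
We use downward induction on $k$. Let $a=(x,y)$. If $k$ is odd, choose points $x_j\to x$, and open rectangles $Q_j=U_j\times W_j\ni(x_j,y)$ whose closures lie in $Q$ and whose diameters tend to $0$. We can arrange that the $U_j$ are pairwise disjoint and do not contain $x$.

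For $k=N$, let $U:=\Int\,\Cl\bigcup_jU_{2j}$. This regular open set includes each $U_{2j}$ and misses each $U_{2j+1}$, so $x$ is on its boundary. Put $T:=(\Cl\,U)\times\{y\}$. Label $U\times\{y\}$ by $e$, and the rest of $T$ by $u_N$. Items 1 and 2 are immediate. Item 3 holds because $U$ is regular open and $Y$ is perfect.

For odd $k<N$, apply the claim for $k+1$ to each point $(x_j,y)$ and rectangle $Q_j$, obtaining labeled sets $T_j$. Put $T:=\{a\}\cup\bigcup_jT_j$ and $\lambda(a):=u_k$. This set is closed, since the $Q_j$ converge to $a$. As $T\cap Q_j=T_j$, items 2 and 3 are inherited at all points other than $a$. The column of $a$ meets $T$ only in $a$. By item 1 for $k+1$, its row meets $T$ only in $a$ and the points $(x_j,y)$, which have label $u_{k+1}$. So all three items hold at $a$ too.

For even $k$, carry out the previous step with rows and columns interchanged, using points $(x,y_j)\to a$.
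\end{proof}

Fix such a labeled set $T$ for $k=1$, and let $\Omega$ be its complement. It is open, and nonempty by item 3.

\begin{quote}
\textbf{Claim 4}. The labeling of $T$ extends to a surjection $\lambda:X\times Y\to\mathfrak{G}$ satisfying (\ref{Interior}).
\end{quote}

\begin{proof}
Fix a countable base of $X$. List, in order type $\mathfrak{c}$, the segments $U\times\{y\}\subseteq\Omega$ with $U$ in this base, and treat them in turn. At any moment, call a row or column \emph{fresh} if it contains no point with a label $t_k$ so far.

To treat a segment, give the label $t_0$ to one of its points that lies in a fresh column. Then generate a countable tree of descendants of this point, all inside $\Omega$, as follows. Each point with label $t_k$ receives a sequence of children with label $t_{k+1}$ that converges to it. If $k$ is even, the children lie in its column, in distinct fresh rows. If $k$ is odd, they lie in its row, in distinct fresh columns. These choices are possible, since at any moment fewer than $\mathfrak{c}$ points have a label $t_k$. At the end, give the label $g$ to all remaining points of $\Omega$. Every world of $\mathfrak{G}$ now occurs as a label.

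Call a point together with its children a \emph{family}. Each family is a compact subset of $\Omega$. By the use of fresh lines, we have:
\begin{itemize}
\item in each column, the points with labels $t_k$, if any, form one family, whose parent has even index;
\item in each row, the points with labels $t_k$ for $k>0$, if any, form one family, whose parent has odd index;
\item in each row, the points with label $t_0$ form a countable set that is dense in the part of the row inside $\Omega$.
\end{itemize}
In particular, the label $g$ is dense in the part of each row or column inside $\Omega$.

We check (\ref{Interior}). If $a\in\Omega$, then its small $i$-neighborhoods miss $T$. By the three facts above, the labels in them are $\lambda(a)$, $g$, also $t_0$ if $i=1$, and also $\lambda(a)^+$ if $a$ is the parent of a family in direction $i$. This agrees with the table.

If $a\in T$, then its small $i$-neighborhoods miss the family on their line. By Claim 3(3), they meet $\Omega$ unless $i=1$ and $\lambda(a)=e$. When they do, their part in $\Omega$ has exactly the labels $g,t_0$ if $i=1$, and exactly the label $g$ if $i=2$. Together with Claim 3(2), this again agrees with the table.
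\end{proof}

We can now prove Theorem \ref{NFA}. Suppose that $\Lambda\subseteq\Log(X\times Y)$ is generated by formulas of depth at most $N$, where we may take $N$ odd. These formulas are valid on $\mathfrak{G}$ by Claim 4, and so on $\mathfrak{F}$ by Claim 2. The formulas valid on $\mathfrak{F}$ form a normal logic, so $\mathfrak{F}$ validates all of $\Lambda$. By Claim 1, this contradicts $\beta_{N+1}\in\Lambda$.

\end{document}
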